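# Adaptive Refinement for Smooth Unstructured Splines with Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nested, locally refinable $C^r$ spline spaces on unstructured meshes, for every $r$ and in every dimension $d$. The geometry may be any regular, conforming NURBS multi-patch domain or $C^r$ surface, and it is kept exactly. We need neither a separation of extraordinary nodes nor an analysis-suitable parameterization, only a degree $p$ above a threshold determined by the geometry. The spaces have local bases, and their refinement has linear complexity. On such geometries, uniform refinement loses approximation order in general. We show that local refinement recovers it: with $N$ elements, smooth functions and functions with corner singularities are approximated in $H^m$ with the optimal error $N^{-(p+1-m)/d}$. A standard adaptive Galerkin method for problems of order $2m\le 2r+2$ attains this rate. An example shows that a geometry-dependent threshold for $p$ cannot be avoided.

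## 1 Introduction

Splines on meshes with T-junctions allow local refinement and keep the smoothness that isogeometric analysis needs for equations of higher order. The main realizations are T-splines [1] and hierarchical B-splines [2, 3]. On structured meshes, their refinement has linear complexity [4, 5], and adaptive Galerkin methods converge with optimal rates; see the survey [6]. Maier, Morgenstern and Takacs [7] extended linear complexity and linear independence to unstructured quadrilateral meshes. Their splines are only continuous near extraordinary nodes, and the mesh must be uniform there. They leave open local refinement at these nodes, its combination with higher smoothness, and the application to differential equations.

Higher smoothness on unstructured meshes has been studied separately. One can let the parameterization degenerate at extraordinary nodes [8], or keep it regular and impose geometric continuity [9, 10]. Collin, Sangalli and Takacs [11] showed that, on general curved multi-patch domains, the $C^1$ constraints reduce the order of convergence under uniform refinement or destroy convergence altogether ($C^1$ locking). Most later work therefore requires an analysis-suitable $G^1$ (AS-$G^1$) parameterization. In the planar AS-$G^1$ case there are local bases [12], hierarchical spaces with linear complexity [13] and, recently, degree-robust error estimates [14]. For trilinear volumes [15], and for general geometries with degree elevation at the interfaces [16], approximation has been examined numerically. We know of no error estimate for exactly smooth splines on general curved multi-patch geometries, and of no proof of optimal adaptive rates for them.

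Here we show that no special structure of the geometry is needed once the degree is large enough and the mesh is refined locally. To the geometry and the smoothness $r$ we assign an integer $c$ that does not depend on $p$. For all sufficiently large $p$ we prove the following.

1. There are nested $C^r$ spaces of degree $p$ with local bases. The mesh may be refined anywhere, including at extraordinary nodes and edges, with linear complexity (Theorems 3.5, 5.1 and 5.2).
2. For $m\le r+1$, meshes with $N$ elements give the $H^m$ error $N^{-s_*}$, where
$$s_*=\min\Bigl\{\frac{p+1-m}{d},\ \frac{p-c-m+3/2}{d-1}\Bigr\}.\tag{1.1}$$
This is the optimal rate $(p+1-m)/d$ as soon as $p\ge d(c-\frac12)+m-1$. All lower rates are attained on the usual Besov scale (Theorem 5.6).
3. The adaptive Galerkin method is rate optimal, and it attains $s_*$ for solutions with point singularities (Theorem 5.8).

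Two observations drive the proofs. First, the derivatives of a function in neighboring patches are related by differential operators with rational coefficients. Polynomial weights without zeros, chosen recursively over the faces, clear all denominators. This costs $c$ degrees along the interfaces, on all levels alike. Second, $N$ elements suffice for the mesh size $N^{-1/(d-1)}$ along the interfaces, which pays for this loss.

Several tools are borrowed. Doubling the smoothness with each codimension is the device of Hu, Lin and Wu [17] for simplices. Multiplying interface data by gluing polynomials appears in the planar $C^1$ constructions [9, 11, 12]. The hierarchical basis is due to Kraft [2], and our projector adapts that of Speleers and Manni [18]. The complexity and thresholding arguments go back to [19, 20], and the optimality proof uses the framework of [21].

Our spaces are hierarchical splines, not T-splines in the strict sense. The threshold for $p$ is computable but large, so the constructions above remain preferable for low degrees where they apply. With essential boundary conditions and $d\ge3$, the explicit rate requires an extra condition on the solution, stated in Definition 5.4.

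Section 2 describes the geometry, and Section 3 constructs the spaces on uniform meshes. Section 4 defines local refinement, which is analyzed in Section 5. Section 6 concludes.

## 2 Preliminaries

We fix $d\ge2$ and $r\ge1$, and put
$$\rho_j=2^{d-1-j}r\quad(0\le j<d),\qquad \rho_d=0,\qquad \kappa=\rho_1 .$$
By $\mathcal R$ we denote the rational functions on a closed unit cube that have a denominator without zeros on that cube. This ring is closed under differentiation, restriction to faces and inversion of zero-free elements. Constants hidden in $\lesssim$ may depend on the geometry, the degree and the problem, but never on the level or the mesh. Table 1 lists the main notation.

| Symbol | Meaning |
|---|---|
| $P$, $F_P$, $v_P=v\circ F_P$ | patch, parameterization, pullback |
| $\sigma,\tau,\upsilon$ | faces of patches, with $\rho_\sigma=\rho_{\dim\sigma}$ |
| $K$, $h_K$, $\mathcal N(K)$ | cell, its parametric size, its neighborhood |
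| $J^P_{\sigma,\alpha}v$ | Taylor coefficient of $v_P$ along $\sigma$ |
| $w_\sigma$, $c$ | weight of a face, loss of degree |
| $V_\ell$, $\Phi_\ell$ | uniform spline space and its basis |
| $V_{\mathcal T}$, $\Pi_{\mathcal T}$ | space and projector on a graded mesh $\mathcal T$ |

*Table 1: Notation.*

### 2.1 Partitions and meshes

**Assumption 2.1 (geometry).** The compact set $\Omega\subset\mathbb R^n$ is a union of finitely many patches $P=F_P([0,1]^d)$. Each $F_P$ has components in $\mathcal R$, is injective and has an injective derivative. Two patches are disjoint or meet in a common face, on which their parameterizations agree up to a symmetry of the cube. Moreover, $\Omega$ is a $d$-dimensional $C^\kappa$ submanifold whose boundary is Lipschitz or empty.

For $n=d$, the last condition says that $\Omega$ is the closure of a Lipschitz domain, and $r$ is unrestricted. For $d=2$, it says that $\Omega$ is a $C^r$ surface. NURBS geometries are included by taking their Bézier elements as patches. Valences are arbitrary, extraordinary nodes may be adjacent, and no direction labeling in the sense of [7] has to exist.

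**Definition 2.2 (faces and cells).** A *face* is a closed face of a patch, of any dimension $0,\dots,d$. *Facets* have dimension $d-1$, and their union is the *skeleton*. The *cells* of level $\ell$ are the images of the closed dyadic cubes of side length $h=2^{-\ell}$. A *piece* of a face $\sigma$ is a face of a cell that lies in $\sigma$ and has the same dimension as $\sigma$. The neighborhood $\mathcal N(K)$ consists of the cells of the same level that meet $K$, and $\mathcal N^a(K)$ is its $a$-fold iterate.

After a fixed number of uniform subdivisions of the patches, every face $\sigma$ has a neighborhood in $\Omega$ that is a $C^\kappa$ graph over a linear projection $\pi_\sigma:\mathbb R^n\to\mathbb R^d$. For $n=d$ we take the identity. These charts define $H^m(\Omega)$ for $m\le r+1$. Its norm is equivalent to the patchwise norm of the pullbacks, and restrictions of functions in $C^\infty(\mathbb R^n)$ are dense in it.

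### 2.2 Jets along faces

Let $\sigma$ be a face of a patch $P$. Using a symmetry of the cube, we write the parameters of $P$ as $(y,z)$, where $\sigma=\{z=0\}$ and $y$ is the same for all patches that contain $\sigma$. We set
$$J^P_{\sigma,\alpha}v(y)=\frac1{\alpha!}\,\partial_z^\alpha v_P(y,0).$$
We fix a *reference patch* $P_\sigma\supset\sigma$ and omit the superscript when $P=P_\sigma$. For $\sigma=P$ there is no variable $z$, and $J_{P,0}v=v_P$. The map $\chi_\sigma=(\pi_\sigma F_{P_\sigma})^{-1}\pi_\sigma$, with $F_{P_\sigma}$ continued analytically, is a chart near $\sigma$.

**Lemma 2.3 (change of patch).** *Let $P,P'\supset\sigma$, and let $v$ be of class $C^s$ in the chart $\chi_\sigma$ near a point of $\sigma$. Near this point we have, for $|\alpha|\le s$,*
$$J^P_{\sigma,\alpha}v=\sum_{|\alpha'|+|\gamma|\le|\alpha|}b_{\alpha,\alpha',\gamma}\,\partial_y^\gamma J^{P'}_{\sigma,\alpha'}v,\tag{2.1}$$
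*where the coefficients belong to $\mathcal R$ and do not depend on $v$.*

*Proof.* The transition map $\Psi=(\pi_\sigma F_{P'})^{-1}\pi_\sigma F_P$ is analytic near $z=0$ and satisfies $\Psi(y,0)=(y,0)$. Its derivatives are polynomials in the derivatives of $\pi_\sigma F_P$, the derivatives of $\pi_\sigma F_{P'}$ at $\Psi$, and the entries of the inverse Jacobian of $\pi_\sigma F_{P'}$ at $\Psi$. At $z=0$, all of these belong to $\mathcal R$. The chain rule gives (2.1). ∎

Since $|\alpha'|+|\gamma|\le|\alpha|$, formula (2.1) keeps its form, with uniformly bounded coefficients, when every derivative is multiplied by $h\le1$. We refer to this as the scaled form of (2.1).

## 3 Smooth spline spaces

In this section the level $\ell$ is fixed, and $h=2^{-\ell}$.

### 3.1 Splines on faces

On the parameter cube of a face $\sigma$ we use tensor-product splines of degree at most $p$, with open knot vectors and knots at the multiples of $h/(p+1)$. On a vertex, a spline is a number. We recall three standard facts [22].

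**(S1)** The support of a B-spline $B_i$ has side lengths at most $h$. The B-splines that do not vanish on a piece $E$ are linearly independent on $E$, and their coefficients in a spline $f$ are $\lesssim\|f\|_{L^\infty(E)}$.

**(S2)** There is a quasi-interpolant that reproduces polynomials of the given degree. Its $i$-th coefficient is a uniformly bounded functional on $C(\operatorname{supp}B_i)$.

**(S3)** Let $\tau$ be a proper face of $\sigma$. In each direction normal to $\tau$, number the univariate B-splines from $0$, starting at $\tau$. Let $i^\tau$ be the resulting multi-index of $B_i$, and let $s$ not exceed the degree. Prescribing the Taylor coefficients of a spline along $\tau$ up to order $s$, as arbitrary elements of the trace space, is equivalent to prescribing its coefficients with $|i^\tau|\le s$. These $B_i$ are supported in the pieces that meet $\tau$. The coefficient of such a $B_i$ in $f$ is a B-spline coefficient on $\tau$ of a combination, with bounded weights, of the normal derivatives $(h\partial)^\beta f$ with $\beta\le i^\tau$ componentwise.

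Fact (S3) holds because the univariate B-spline with number $j\le s$ has a zero of order exactly $j$ at the end point.

### 3.2 Unstructured spline spaces

Because the coefficients in (2.1) are rational, a jet that is a spline in one patch is generally not a spline in the next. We correct this with a polynomial weight $w_\tau$ on each face. For a family $g=(g_\alpha)_{|\alpha|\le\rho_\tau}$ of splines of class $C^{\rho_0}$ on $\tau$, continued by their outer polynomial pieces, we define near $\tau$
$$G_\tau[g]=\Bigl(w_\tau(y)\sum_{|\alpha|\le\rho_\tau}g_\alpha(y)z^\alpha\Bigr)\circ\chi_\tau .$$

**Lemma 3.1 (weights).** *There are polynomials $w_\tau$ without zeros on $\tau$, equal to $1$ for vertices and patches, and an integer $e\ge0$, all independent of $p$ and $\ell$, with the following property. Let $\tau\subsetneq\sigma$, $\dim\tau\ge1$ and $|\alpha|\le\rho_\sigma$. Then every Taylor coefficient along $\tau$ of order at most $\rho_\tau-|\alpha|$ of*
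$$w_\sigma^{-1}J_{\sigma,\alpha}G_\tau[g]$$
*is a sum of derivatives $\partial_y^\gamma g_{\alpha'}$ with $|\gamma|\le\rho_\tau$, multiplied by polynomials of degree at most $e$ in each variable.*

*Proof.* We choose the weights in order of decreasing dimension. Suppose that $w_\sigma$ is known for all $\sigma\supsetneq\tau$. Since $w_\sigma$ has no zeros, the Taylor coefficients in question are combinations of the functions $J^{P_\sigma}_{\tau,\beta}G_\tau[g]$, $|\beta|\le\rho_\tau$, with coefficients in $\mathcal R$. By Lemma 2.3, they are sums of terms $b\,\partial_y^\gamma(w_\tau g_{\alpha'})$ with $|\gamma|\le\rho_\tau$, where $b\in\mathcal R$ does not depend on $w_\tau$.

Let $D$ be a zero-free common denominator of these finitely many $b$, and set $w_\tau=D^{\rho_\tau+1}$. Then $D$ divides all derivatives of $w_\tau$ up to order $\rho_\tau$, so every denominator cancels. Let $e$ be the largest degree that occurs. ∎

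We set $c=(d-1)e$. The proof bounds $c$ in terms of $d$, $r$, the degrees of the $F_P$ and the largest number of patches at an edge. For example, let $d=2$ and $r=1$, with polynomial patches of bidegree $q$. Then $D$ is the Jacobian determinant of $\pi_\tau F_{P_\tau}$ along the edge, and $c\le4q-1$.

**Assumption 3.2 (degree and smoothness).** The degree $p$ and the smoothness $k$ inside the patches satisfy
$$2\kappa+2\le k\le p-c-(d-1)\kappa-1 .$$

For a face $\sigma$ of dimension $j\ge1$, let $S_\ell(\sigma)$ be the splines of degree $p_j=p-(d-j)e$ and smoothness $k_j=k+(d-j)\kappa$. Then $\rho_0<k_j<p_j$ and $p_j\ge p-c$. If $g$ has components in $S_\ell(\tau)$, the Taylor coefficients in Lemma 3.1 lie in the trace space of $S_\ell(\sigma)$ on $\tau$. Indeed, their degree is at most $p_{\dim\tau}+e\le p_{\dim\sigma}$, and their smoothness is at least $k_{\dim\tau}-\kappa\ge k_{\dim\sigma}$.

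**Definition 3.3 (unstructured spline space).** A function $v$ belongs to $V_\ell$ if, for every face $\sigma$, there are $g_{\sigma,\alpha}\in S_\ell(\sigma)$, $|\alpha|\le\rho_\sigma$, such that $G_\sigma=G_\sigma[g_\sigma]$ satisfies
$$J^P_{\sigma,\alpha}v=J^P_{\sigma,\alpha}G_\sigma\qquad\text{for all }P\supset\sigma\text{ and }|\alpha|\le\rho_\sigma .\tag{3.1}$$

For $\sigma=P$, this says that $v_P=g_{P,0}$ is a spline of degree $p$ and smoothness $k$. The $g_\sigma$ are unique, since $w_\sigma g_{\sigma,\alpha}=J_{\sigma,\alpha}v$. At a relative interior point of a face $\sigma$ of the skeleton, $v$ shares its derivatives up to order $r$ with the $C^r$ function $G_\sigma$, in every patch. The weights do not depend on the level. Hence
$$V_0\subset V_1\subset\dots\subset C^r(\Omega)\cap H^{r+1}(\Omega).$$

### 3.3 A local basis

**Definition 3.4 (anchors).** Let $|\alpha|\le\rho_\sigma$. In the component $\alpha$, a B-spline $B_i$ of $S_\ell(\sigma)$ is *bound* to a proper face $\tau$ of $\sigma$ if $|i^\tau|\le\rho_\tau-|\alpha|$. If it is bound to no face, then $(\sigma,\alpha,i)$ is an *anchor*. The *coefficient* of $v\in V_\ell$ at this anchor is the coefficient of $B_i$ in $h^{|\alpha|}g_{\sigma,\alpha}$. The *cells of the anchor* are the cells that contain a piece of $\sigma$ on which $B_i$ does not vanish identically.

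By (S1), the cells of an anchor share a vertex. Each cell belongs to boundedly many anchors.

**Theorem 3.5 (local basis).** *Every choice of numbers at the anchors is the set of coefficients of exactly one $v\in V_\ell$. Let $\Phi_\ell$ be the basis dual to the anchors, and let $\mathcal K(\varphi)$ be the cells of the anchor of $\varphi\in\Phi_\ell$. Then $\|\varphi\|_{L^\infty}\lesssim1$, and $\varphi$ vanishes outside $\mathcal K(\varphi)$. For every $K\in\mathcal K(\varphi)$ there is a linear functional with*
$$|\mu_{\varphi,K}(v)|\lesssim h^{-d/2}\|v\|_{L^2(K)}$$
*that returns the coefficient of $\varphi$ for all $v\in V_\ell$. In particular, the basis functions that do not vanish on a cell are linearly independent on it.*

*Proof.* *Step 1: compatibility.* Let $\tau\subsetneq\sigma\subset P$, and let $\xi$ be the parameters on $\sigma$ that are normal to $\tau$. We call $g_\tau$ and $g_\sigma$ compatible if
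$$\partial_\xi^\beta J^P_{\sigma,\alpha}(G_\sigma-G_\tau)=0\ \text{ on }\tau\qquad\text{for }|\alpha|\le\rho_\sigma,\ |\alpha|+|\beta|\le\rho_\tau .\tag{3.2}$$
This does not depend on $P$. Indeed, if $\sigma$ is not a patch, then $G_\sigma-G_\tau$ is of class $C^{\rho_\sigma}$ on $\Omega$ near $\tau$, because $\rho_\sigma\le\kappa$. Thus (2.1) applies to it. Apply $\partial_\xi^\beta$ to (2.1). The right-hand side then contains only the expressions (3.2) for $P'$ and their derivatives along $\tau$.

The families of a function $v\in V_\ell$ are pairwise compatible, since $G_\sigma$ and $G_\tau$ both share the derivatives in (3.2) with $v$. Conversely, (3.2) for $\sigma=P$ is (3.1) for $v_P=g_{P,0}$. So $V_\ell$ is the space of pairwise compatible families.

*Step 2: existence and uniqueness.* We construct the $g_\sigma$ in order of increasing dimension. Suppose that compatible families are given on all proper faces $\tau$ of $\sigma$. Fix $\alpha$ and put $f_\tau=w_\sigma^{-1}J_{\sigma,\alpha}G_\tau$. For $P=P_\sigma$, condition (3.2) says that $g_{\sigma,\alpha}$ and $f_\tau$ have the same Taylor coefficients along $\tau$ up to order $\rho_\tau-|\alpha|$. Those of $f_\tau$ lie in the trace space of $S_\ell(\sigma)$. By (S3), the face $\tau$ therefore prescribes exactly the coefficients that are bound to it. We have to show that these prescriptions agree.

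First let $B_i$ be bound to $\tau$ and to $\upsilon\subsetneq\tau$, and let $\beta\le i^\upsilon$. The derivative $\partial^\beta J_{\sigma,\alpha}$ has order at most $\rho_\tau$ normal to $\tau$, and order at most $\rho_\upsilon$ normal to $\upsilon$. Since $g_\upsilon$ and $g_\tau$ are compatible in the patch $P_\sigma$, we get $\partial^\beta f_\tau=\partial^\beta f_\upsilon$ on $\upsilon$. By (S3), both faces prescribe the same coefficient.

Now let $B_i$ be bound to $\tau$ and $\tau'$, neither of which contains the other. These faces intersect. Otherwise they would lie at opposite ends of one direction, which is impossible because each direction carries more than $2\rho_0+2$ B-splines. Their intersection $\upsilon$ has smaller dimension than both, so
$$|i^\upsilon|\le|i^\tau|+|i^{\tau'}|\le\rho_\tau+\rho_{\tau'}-2|\alpha|\le\rho_\upsilon-|\alpha| .$$
Hence $B_i$ is bound to $\upsilon$, and the first case shows that all three faces prescribe the same value. The remaining coefficients of $g_\sigma$ are those at the anchors, and they are arbitrary.

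*Step 3: support and size.* Let $\varphi$ belong to the anchor $(\sigma,\alpha,i)$. By induction, $g_\tau=0$ unless $\tau\supset\sigma$, and $g_\sigma$ consists of the single B-spline $B_i$.

Let $E$ be a piece of a face $\sigma'\supsetneq\sigma$, and consider a B-spline of $\sigma'$ that does not vanish on $E$. Either it belongs to an anchor and has coefficient zero, or it is bound to some $\tau$. In the second case, $E\cap\tau$ is a piece of $\tau$. By (S1) and (S3), the coefficient is then determined by $g_\tau$ on $E\cap\tau$. By induction, $g_{\sigma'}$ vanishes on $E$ unless $E$ contains a piece of $\sigma$ on which $B_i\not\equiv0$. The same induction, with the scaled form of (2.1) and inverse estimates, bounds all $h^{|\alpha'|}g_{\sigma',\alpha'}$.

*Step 4: dual functionals.* Let $K\in\mathcal K(\varphi)$ lie in the patch $P$, and let $v\in V_\ell$. By (3.1) and Lemma 2.3, applied to $G_\sigma$, the functions $J^P_{\sigma,\alpha'}v$ on $K\cap\sigma$ determine $g_{\sigma,\alpha}$ there. By (S1), they determine the coefficient of $\varphi$. Inverse estimates bound it by a multiple of $h^{-d/2}\|v\|_{L^2(K)}$. We extend this functional to $L^2(K)$ through the orthogonal projection onto $V_\ell|_K$. ∎

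### 3.4 Local approximation and boundary conditions

For a patchwise smooth function $u$, put $u_{\sigma,\alpha}=w_\sigma^{-1}J_{\sigma,\alpha}u$. We define $I_\ell u\in V_\ell$ by taking, at the anchor $(\sigma,\alpha,i)$, the $i$-th quasi-interpolation coefficient of $h^{|\alpha|}u_{\sigma,\alpha}$. On a cell $K$, the function $I_\ell u$ depends only on $u$ in $\mathcal N(K)$.

We write $f=O(M)$ if all piecewise derivatives satisfy $|(h\partial)^\beta f|\le C_\beta M$. Only derivatives up to a fixed order will be used.

**Lemma 3.6 (local approximation).** *Let $1\le t\le p+1$, and let $t\le p-c+1$ if $K$ meets the skeleton. Suppose that $u$ is patchwise smooth on $\mathcal N(K)$ with*
$$|\partial^\beta u_P|\le C_\beta A\,h^{-\max(|\beta|-t,\,0)} .$$
*For every face $\tau$ of the skeleton that meets $K$, suppose that $u$ is of class $C^{\min(\rho_\tau,t-1)}$ in the chart $\chi_\tau$ near $K\cap\tau$. Then $u-I_\ell u=O(Ah^t)$ on $K$.*

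*Proof.* Let $g_\sigma$ be the families of $I_\ell u$. For the faces $\sigma$ of the patch of $K$ that meet $K$, we show by induction on the dimension that
$$h^{|\alpha|}(u_{\sigma,\alpha}-g_{\sigma,\alpha})=O(Ah^t)\quad\text{on }K\cap\sigma .\tag{3.3}$$
The case of the patch itself is the claim. At a vertex, the difference is zero.

If (3.3) holds for a proper face $\tau$, then
$$h^{|\beta|}J^P_{\tau,\beta}(u-G_\tau)=O(Ah^t)\quad\text{on }K\cap\tau,\qquad P\supset\tau,\ |\beta|\le\rho_\tau .\tag{3.4}$$
For $|\beta|<t$, this is the scaled form of (2.1) applied to $u-G_\tau$. For $|\beta|\ge t$, the term with $u$ is $O(Ah^t)$ by assumption. For the term with $G_\tau$, we use (2.1) and replace $g_{\tau,\alpha'}$ by $u_{\tau,\alpha'}$ at the cost $O(Ah^t)$. What remains is $h^{|\beta|}$ times derivatives of $u$ of order at most $|\beta|$, which is again $O(Ah^t)$.

Now let $f$ be the quasi-interpolant of $h^{|\alpha|}u_{\sigma,\alpha}$ in $S_\ell(\sigma)$. Since $t\le p_{\dim\sigma}+1$, Taylor's theorem and (S2) give $f-h^{|\alpha|}u_{\sigma,\alpha}=O(Ah^t)$ on $K\cap\sigma$. The spline $f-h^{|\alpha|}g_{\sigma,\alpha}$ has coefficient zero at the anchors. Consider a coefficient that is bound to $\tau$ and whose B-spline does not vanish on $K\cap\sigma$. By (S1) and (S3), it is bounded by the scaled derivatives of this spline on $K\cap\tau$ up to order $\rho_\tau-|\alpha|$. By (3.2), these equal those of $h^{|\alpha|}w_\sigma^{-1}J_{\sigma,\alpha}(u-G_\tau)$ up to $O(Ah^t)$. So (3.4) gives (3.3) for $\sigma$. ∎

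From now on we fix $0\le m\le r+1$ and a union $\Gamma$ of boundary facets, which may be empty. Let $H\subset H^m(\Omega)$ consist of the functions whose derivatives up to order $m-1$ vanish on $\Gamma$.

We delete all anchors $(\sigma,\alpha,i)$ with $\sigma\subset\Gamma$, except those on facets with $|\alpha|\ge m$. We keep the notation $\Phi_\ell$ and $V_\ell$ for what remains. By Step 2 above, the reduced space is characterized by two conditions: $g_\sigma=0$ for $\sigma\subset\Gamma$ with $\dim\sigma\le d-2$, and $g_{\sigma,\alpha}=0$ for facets $\sigma\subset\Gamma$ and $|\alpha|<m$. Hence the reduced spaces are nested and lie in $H$.

## 4 Refinement

**Definition 4.1 (graded mesh).** A *mesh* $\mathcal T$ arises from the level-$0$ mesh $\mathcal T_0$ by finitely many subdivisions of a cell into its $2^d$ children. The cells of $\mathcal T_0$ and all cells created in this process are *present*. Those that are present and not subdivided are the *elements* of $\mathcal T$. The mesh is *graded* if, for every subdivided cell $K$, all cells of $\mathcal N^{12}(K)$ are present.

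**Algorithm 1 (refinement of an element).**

```
procedure REFINE(T, K)
    while some cell K' in N^12(K) is not present do
        T <- REFINE(T, parent of K')
    subdivide K
    return T
```

Let $\hat K$ be the parent of $K$, with $\hat K=K$ on level $0$. In Algorithm 1, the parent of $K'$ lies in $\mathcal N^{12}(\hat K)$ and is therefore an element. Each recursive call lowers the level by one, and the result is graded.

A *refinement step* applies Algorithm 1 to each element of a marked set that has not yet been subdivided. It subdivides only elements of the mesh from which it started. The *overlay* of graded meshes, which subdivides the cells that are subdivided in any of them, is graded. The quantity $\#\mathcal T-\#\mathcal T_0$ is subadditive under overlays.

**Definition 4.2 (adaptive spline space).** For a graded mesh $\mathcal T$, let $\mathcal A_\ell$ be the set of $\varphi\in\Phi_\ell$ for which all cells of $\mathcal K(\varphi)$ are present. We set
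$$V_{\mathcal T}=\operatorname{span}\bigcup_{\ell\ge0}\mathcal A_\ell .$$

These spaces lie in $C^r(\Omega)\cap H$ and are nested under refinement. For any cell $K$ we put $\omega_K=\mathcal N^2(\hat K)$.

**Proposition 4.3 (local quasi-uniformity).** *Let $K$ be an element of level $\ell$ in a graded mesh. Then the cells that form $\omega_K$ are present, and the elements in $\omega_K$ have levels between $\ell-1$ and $\ell+1$. Consequently, the sets $\omega_K$, $K\in\mathcal T$, have bounded overlap.*

*Proof.* The first claim and the lower bound follow from the grading at $\hat K$. Suppose that a cell $K''\subset\omega_K$ of level $\ell+1$ is subdivided. It is joined to each child of $K$ through at most three cells of the level of $\hat K$, and thus by at most $3+1+3+1+3$ steps on level $\ell+1$. So the children of $K$ lie in $\mathcal N^{12}(K'')$ and are present, which is a contradiction. ∎

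## 5 Properties of meshes and splines

### 5.1 Linear complexity

**Theorem 5.1 (linear complexity).** *If $\mathcal T_{i+1}$ results from $\mathcal T_i$ by a refinement step with marked set $\mathcal M_i$, then*
$$\#\mathcal T_i-\#\mathcal T_0\lesssim\sum_{j<i}\#\mathcal M_j .$$

*Proof.* We measure distances between the centers of cells. The recursion in Algorithm 1 passes through one cell on each level. Summing a geometric series, we find for every subdivided cell $C$ an element $M_1$, marked in the same step, with $h_{M_1}\le h_C$ and $\operatorname{dist}(C,M_1)\lesssim h_C$.

If $h_{M_a}<h_C$, then the parent of $M_a$ was subdivided in an earlier step. This yields an earlier marked element $M_{a+1}$ with
$$h_{M_{a+1}}\le2h_{M_a}\le h_C,\qquad \operatorname{dist}(M_a,M_{a+1})\lesssim h_{M_a}.$$
The chain eventually reaches the size $h_C$. We stop at the first $a$ with $h_{M_1}+\dots+h_{M_a}\ge h_C$. Then $M_1,\dots,M_a$ are distinct and lie within a distance $\Lambda h_C$ of $C$, for a fixed $\Lambda$. Hence
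$$1\le\sum\bigl\{h_M/h_C:\ M\text{ marked},\ h_M\le h_C,\ \operatorname{dist}(C,M)\le\Lambda h_C\bigr\}.$$
We sum over $C$. Each $M$ occurs for boundedly many $C$ on each level with $h_C\ge h_M$, so its total contribution is bounded by a geometric series. ∎

By marking level by level, we see that every mesh $\mathcal T'$ has a graded refinement $\mathcal T$ with $\#\mathcal T-\#\mathcal T_0\lesssim\#\mathcal T'-\#\mathcal T_0$.

### 5.2 Linear independence and local projection

**Theorem 5.2 (basis and projector).** *Let $\mathcal T$ be graded. The functions $\varphi\in\bigcup_\ell\mathcal A_\ell$ for which $\mathcal K(\varphi)$ contains an element form a basis of $V_{\mathcal T}$. Boundedly many of them are nonzero on each element, so $\dim V_{\mathcal T}\lesssim\#\mathcal T$. Moreover, there is a linear projector $\Pi_{\mathcal T}:L^2(\Omega)\to V_{\mathcal T}$ with the following properties on each element $K$.*

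*(a) If $\mathcal T'$ is a graded refinement of $\mathcal T$ that subdivides no element of $\mathcal T$ in $\omega_K$, then $\Pi_{\mathcal T}v=v$ on $K$ for all $v\in V_{\mathcal T'}$.*

*(b) Let $u$ satisfy the assumptions of Lemma 3.6, with the same $t$ and $A$, for all cells of $\mathcal N(\hat K)$. Suppose that its interpolation coefficients vanish at the deleted anchors of these cells. Then $u-\Pi_{\mathcal T}u=O(Ah_K^t)$ on $K$.*

*(c) For $v\in H$ and $0\le j\le m$, we have $\|v-\Pi_{\mathcal T}v\|_{H^j(K)}\lesssim h_K^{m-j}\|v\|_{H^m(\omega_K)}$.*

*Proof.* *The basis.* Suppose that all cells of $\mathcal K(\varphi)$ are subdivided. The functionals $\mu_{\varphi',K'}$ show that the expansion of $\varphi$ on the next level involves only functions whose cells are children of these cells. So the stated functions span $V_{\mathcal T}$.

In a vanishing combination, consider a function $\varphi$ of the lowest level with a nonzero coefficient, and an element $K\in\mathcal K(\varphi)$. All finer functions vanish on $K$, so $\mu_{\varphi,K}$ shows that the coefficient is zero. This proves linear independence.

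If a cell has a subdivided child, then all its neighbors are subdivided. Hence only basis functions of the levels $\ell-1$ and $\ell$ are nonzero on an element of level $\ell$.

*The operator.* For each $\varphi\in\Phi_\ell$ choose a cell $K_\varphi\in\mathcal K(\varphi)$, and take one that is not subdivided whenever this is possible. Put $\mu_\varphi=\mu_{\varphi,K_\varphi}$ and $Q_\ell v=\sum_{\varphi\in\Phi_\ell}\mu_\varphi(v)\varphi$. Starting from $v_{-1}=0$, define
$$v_\ell=v_{\ell-1}+\sum_{\varphi\in\mathcal A_\ell}\mu_\varphi(v-v_{\ell-1})\varphi ,$$
and let $\Pi_{\mathcal T}v$ be the final member of this sequence.

The coefficient of $\varphi\in\Phi_\ell$ in $v_\ell$ is $\mu_\varphi(v)$ if $\varphi\in\mathcal A_\ell$. Otherwise it is the coefficient of $\varphi$ in $v_{\ell-1}$. Let $K$ be an element of level $\ell$. If $\ell\ge1$, all cells of $\mathcal N(\hat K)$ are present, so $v_{\ell-1}=Q_{\ell-1}v$ on $\hat K$. Therefore
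$$\Pi_{\mathcal T}v=\sum_{\varphi\in\mathcal A_\ell}\mu_\varphi(v)\varphi+\sum_{\varphi\in\Phi_\ell\setminus\mathcal A_\ell}\mu_{\varphi,K}(Q_{\ell-1}v)\varphi\quad\text{on }K,\tag{5.1}$$
where only the $\varphi$ with $K\in\mathcal K(\varphi)$ are summed. For $\ell=0$, the second sum is empty. It follows that
$$\|\Pi_{\mathcal T}v\|_{L^2(K)}\lesssim\|v\|_{L^2(\mathcal N(\hat K))},\tag{5.2}$$
and that $\Pi_{\mathcal T}$ reproduces on $K$ the uniform space of the level of $\hat K$.

*(a)* Split a representation of $v$ by levels as $v=v^{\le j}+v^{>j}$. The part $v^{>j}$ vanishes on every cell of level $j$ that is not subdivided in $\mathcal T'$. So if $\varphi$ has level $j$ and $K_\varphi$ is an element of $\mathcal T$ in $\omega_K$, then $\mu_\varphi(v)$ is the coefficient of $\varphi$ in $v^{\le j}$. This applies to all terms of the first sum in (5.1).

For a term of the second sum, $\mathcal K(\varphi)$ contains a cell $K'$ that is not present. Its parent $\hat K'$ is an element in $\mathcal N(\hat K)$. For every $\psi\in\Phi_{\ell-1}$ with $\hat K'\in\mathcal K(\psi)$, the cell $K_\psi$ is an element in $\omega_K$. Thus $Q_{\ell-1}v=v^{\le\ell-1}=v^{\le\ell}$ on $\hat K'$, and
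$$\mu_{\varphi,K}(Q_{\ell-1}v)=\mu_{\varphi,K'}(Q_{\ell-1}v)=\mu_{\varphi,K'}(v^{\le\ell}).$$
Hence (5.1) equals $v^{\le\ell}=v$ on $K$. The case $\mathcal T'=\mathcal T$ shows that $\Pi_{\mathcal T}$ is a projector.

*(b)* Let $w$ be the approximation from Lemma 3.6 on the level of $\hat K$. On $K$ we have $u-\Pi_{\mathcal T}u=(u-w)-\Pi_{\mathcal T}(u-w)$. Now use (5.2) and inverse estimates.

*(c)* For $m=0$, and on boundedly many coarse levels, (5.2) and inverse estimates suffice. Otherwise, $\omega_K$ lies in one chart. It is a union of boundedly many shape-regular cells, and these are connected through common facets because the boundary is Lipschitz. So the Poincaré and Friedrichs inequalities hold on $\omega_K$ with constants $\lesssim h_K$.

If $\mathcal N(\hat K)$ meets $\Gamma$, then a cell of $\omega_K$ has a facet on $\Gamma$. The Friedrichs inequality gives $\|v\|_{H^j(\omega_K)}\lesssim h_K^{m-j}\|v\|_{H^m(\omega_K)}$, and (5.2) with inverse estimates proves the claim.

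Otherwise, let $q$ be the polynomial of degree less than $m$, in the chart coordinates, whose derivatives up to order $m-1$ have the same means over $\omega_K$ as those of $v$. The Poincaré inequality gives the same bounds for $v-q$, so the claim holds for $v-q$. For $q$ it follows from (b) with $t=m$ and $A=h_K^{-d/2}\|v\|_{H^m(\omega_K)}$. ∎

### 5.3 Approximation rates

We begin with an example in the spirit of [11]. It shows that the loss along the interfaces is not an artifact of our construction.

**Example 5.3 (limits of smooth splines).** For an integer $b\ge1$, take the two patches
$$F_1(y,z)=(y,-z),\qquad F_2(y,z)=\bigl(y,(1+y_1^{b+1})z\bigr),\qquad y\in[0,1]^{d-1},\ z\in[0,1].$$
Let $v$ be any $C^1$ function that is a spline of degree $p$ on each element of a mesh with $N$ elements. On the interface, both $\partial_{x_d}v$ and $(1+y_1^{b+1})\partial_{x_d}v$ are piecewise of degree at most $p$. So $\partial_{x_d}v$ has degree at most $p-b-1$ in $y_1$.

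If $p\le b$, then $\partial_{x_d}v$ vanishes on the interface, and no refinement yields convergence in $H^2$.

If $p>b$ and $m\le p-b+1$, let $u=x_dx_1^{p-b}$. Then $\partial_{x_1}^{p-b}\partial_{x_d}(u-v)=(p-b)!$ on the interface. An inverse estimate gives $\|u-v\|_{H^m(K)}\gtrsim h_K^{p-b+1-m+d/2}$ for the elements of the first patch that meet the interface. These satisfy $\sum h_K^{d-1}=1$, so Jensen's inequality yields
$$\|u-v\|_{H^m(\Omega)}\gtrsim N^{-(p-b-m+3/2)/(d-1)} .$$
On uniform meshes the lower bound is $h^{p-b-m+3/2}$, which is suboptimal for every $p$. The same argument for $u=x_1^{p+1}$ gives the lower bound $N^{-(p+1-m)/d}$. Thus both terms in (1.1) occur, with $b$ in place of $c$.

**Definition 5.4 (point singularities).** A function $u\in H$ has *at most point singularities* if there are a finite set $Z$ that contains all vertices and a number $\lambda\in(0,1]$ with the following properties. Away from $Z$, the function $u$ is patchwise smooth and of class $C^\kappa$ on $\Omega$, and
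$$|\partial^\beta u_P|\le C_\beta\bigl(1+\operatorname{dist}(\cdot,Z)^{\lambda+m-d/2-|\beta|}\bigr)\quad\text{for all }\beta .$$
In addition, $J_{\sigma,\alpha}u=0$ for $|\alpha|\le\rho_\sigma$ on all faces $\sigma\subset\Gamma$ with $1\le\dim\sigma\le d-2$.

The last condition is empty if $d=2$ or $\Gamma=\emptyset$. In these cases the class contains the smooth functions in $H$ and the usual corner singularities.

For a cell $K$, let $t(K)=p-c+1$ if $\mathcal N(\hat K)$ meets the skeleton, and let $t(K)=p+1$ otherwise. With $s_*$ from (1.1), we define $\nu_*$ by
$$\frac1{\nu_*}=s_*+\frac12=\min\Bigl\{\frac{p+1-m+d/2}{d},\ \frac{p-c+1-m+d/2}{d-1}\Bigr\}.$$

**Lemma 5.5 (counting).** *Let $0<\delta\le1$ and $\varepsilon>0$, and fix a ball of radius $\lesssim\delta$. The number of cells that meet the ball and satisfy $h_K\le\delta$ and $(h_K/\delta)^{t(K)-m+d/2}>\varepsilon$ is $\lesssim\varepsilon^{-\nu_*}$.*

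*Proof.* There are no such cells if $\varepsilon\ge1$. The ball meets $\lesssim(\delta/h)^d$ cells of size $h\le\delta$, and $\lesssim(\delta/h)^{d-1}$ of them have $t(K)\ne p+1$. The two geometric sums over the admissible sizes are
$$\lesssim\varepsilon^{-d/(p+1-m+d/2)}\qquad\text{and}\qquad\lesssim\varepsilon^{-(d-1)/(p-c+1-m+d/2)} .\qquad∎$$

**Theorem 5.6 (approximation rates).** *Let Assumptions 2.1 and 3.2 hold, and let $N\ge1$.*

*(a) If $u$ has at most point singularities, there is a graded mesh with $\#\mathcal T\lesssim N$ and $\|u-\Pi_{\mathcal T}u\|_{H^m(\Omega)}\lesssim N^{-s_*}$.*

*(b) Let $n=d$, $\Gamma=\emptyset$, $0<s\le s_*$, $1/\nu=s+1/2$ and $\lambda>0$. If $u$ is the restriction of a function in the Besov space $B^{m+ds+\lambda}_{\nu,\nu}(\mathbb R^d)$, there is a graded mesh with $\#\mathcal T\lesssim N$ and $\inf_{v\in V_{\mathcal T}}\|u-v\|_{H^m(\Omega)}\lesssim N^{-s}$.*

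*The constants depend on $u$. If $p\ge d(c-\frac12)+m-1$, then $s_*=(p+1-m)/d$.*

*Proof.* The last statement follows by comparing the two terms in (1.1). We scale $\Omega$ to have diameter at most $1$.

*(a)* Put $\delta_K=\operatorname{dist}(K,Z)$ and
$$\operatorname{err}(K)=h_K^\lambda\min\{1,h_K/\delta_K\}^{t(K)-m+d/2-\lambda}.$$
We claim that $\|u-\Pi_{\mathcal T}u\|_{H^m(K)}\lesssim\operatorname{err}(K)$ on every element of a graded mesh. Fix a large constant $\Lambda$.

- If $\delta_K\le\Lambda h_K$, the claim follows from Theorem 5.2(c) and $\|u\|_{H^m(\omega_K)}\lesssim h_K^\lambda$.
- If $\delta_K>\Lambda h_K$, then $\omega_K$ has distance at least $\delta_K/2$ from $Z$. Theorem 5.2(b) applies with $t=t(K)$ and $A=\delta_K^{\lambda+m-d/2-t}$. It gives the bound $Ah_K^{t-m+d/2}=\operatorname{err}(K)$.

The quantity $\operatorname{err}$ does not increase from a cell to its children. Given $\varepsilon\le1$, we subdivide all cells with $\operatorname{err}(K)>\varepsilon$ and pass to a graded refinement $\mathcal T$ by Theorem 5.1. All its elements satisfy $\operatorname{err}(K)\le\varepsilon$.

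Among the cells with $\operatorname{err}(K)>\varepsilon$, there are $\lesssim1+|\log\varepsilon|$ with $\delta_K\le h_K$. We group the others by $\delta/2<\delta_K\le\delta$ with $\delta=2^{-j}$. In such a group, $\operatorname{err}(K)\lesssim\delta^\lambda(h_K/\delta)^{t(K)-m+d/2}$. By Lemma 5.5, the group has $\lesssim(\delta^\lambda/\varepsilon)^{\nu_*}$ members. Summation over $j$ gives $\#\mathcal T\lesssim\varepsilon^{-\nu_*}$. The total error is $\lesssim(\#\mathcal T)^{1/2}\varepsilon\lesssim\varepsilon^{1-\nu_*/2}$. Choose $\varepsilon^{-\nu_*}=N$.

*(b)* We use the expansion in sufficiently smooth, compactly supported wavelets [23], which gives $u=\sum_{j\ge0}\sum_iu_{ji}\psi_{ji}$ with the following properties. For $\delta=2^{-j}$, each $\psi_{ji}$ is supported in a ball of radius $\lesssim\delta$, and these balls have bounded overlap for fixed $j$. Moreover,
$$|\partial^\beta\psi_{ji}|\lesssim\delta^{m-d/2-|\beta|},\qquad\sum_i|u_{ji}|^\nu\lesssim2^{-j\lambda\nu}.$$

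Fix $\psi=\psi_{ji}$ and a tolerance $\zeta<1$. Let $\operatorname{err}(K)=\min\{1,h_K/\delta\}^{t(K)-m+d/2}$ if $\omega_K$ meets the support of $\psi$, and let $\operatorname{err}(K)=0$ otherwise. We threshold at $\zeta$ as in (a). By Lemma 5.5, this gives a graded mesh with $\lesssim(1+j)\zeta^{-\nu_*}$ elements.

On this mesh, the elements with $\operatorname{err}(K)\ne0$ have $h_K<\delta$. So $\Pi\psi$ is supported in a concentric ball of radius $\lesssim\delta$. Theorem 5.2(b), with $A=\delta^{m-d/2-t(K)}$, yields
$$\|\psi-\Pi\psi\|_{H^m}^2\lesssim(1+j)\zeta^{2-\nu_*}.$$

Now let $\varepsilon^{-\nu}=N$ and $\varepsilon_j=\varepsilon2^{-j\lambda/2}$, and put $n_{ji}=(|u_{ji}|/\varepsilon_j)^\nu$. Then $\sum_in_{ji}\lesssim N2^{-j\lambda\nu/2}$. We treat the terms of the expansion as follows.

- A term with $n_{ji}\le1$ is dropped. Its squared error is $\lesssim\varepsilon_j^2n_{ji}$, because $\nu\le2$.
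- Any other term is approximated with $\zeta^{-\nu_*}=n_{ji}$. Since $\nu\ge\nu_*$, we have $|u_{ji}|\zeta\le\varepsilon_j$. So its squared error is $\lesssim(1+j)\varepsilon_j^2n_{ji}$.

The sum of the approximations lies in the space of the overlay of their meshes. This overlay has $\lesssim1+\sum_{j,i}(1+j)n_{ji}\lesssim N$ elements. By bounded overlap on each level, the total error is
$$\lesssim\sum_j\varepsilon_j\Bigl((1+j)\sum_in_{ji}\Bigr)^{1/2}\lesssim\varepsilon N^{1/2}=N^{-s}.\qquad∎$$

The same bounds hold for the larger space of all $C^r$ splines of degree $p$ on $\mathcal T$. In Example 5.3, uniform refinement is therefore suboptimal for every degree, whereas local refinement is optimal for all large degrees.

### 5.4 Optimal convergence of the adaptive method

Let $1\le m\le r+1$ and $f\in L^2(\Omega)$. Suppose that
$$a(u,v)=\sum_P\sum_{|\alpha|,|\beta|\le m}\int_{[0,1]^d}a^P_{\alpha\beta}\,\partial^\alpha u_P\,\partial^\beta v_P$$
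has smooth coefficients and is symmetric and coercive on $H$. Let $u\in H$ solve $a(u,v)=\sum_P\int f_Pv_P$ for all $v\in H$, where Jacobians are absorbed into $f$. Let $U_{\mathcal T}\in V_{\mathcal T}$ be the Galerkin solution. This setting includes Kirchhoff plates with clamped and free edges, and polyharmonic problems. We write $\bar\sigma=d-\dim\sigma$ for the codimension of a face.

**Lemma 5.7 (Green's formula).** *There are operators $L_{\sigma,\beta}$, $|\beta|\le m-\bar\sigma$, such that*
$$a(U,v)=\sum_{\sigma,\beta}\int_\sigma L_{\sigma,\beta}U\;J_{\sigma,\beta}v\,dy$$
*for all $v\in H^m(\Omega)$ and all $U$ that are patchwise $C^{2m}$. Each $L_{\sigma,\beta}U$ is a sum, over the patches $P\supset\sigma$, of differential operators of order at most $2m-\bar\sigma-|\beta|$ with smooth coefficients, applied to $U_P$.*

*Proof.* By density and the trace theorem, we may take $v\in C^\infty(\mathbb R^n)$. Call $\int_\sigma(AU)\,\partial_y^\gamma J^P_{\sigma,\beta}v$ an admissible term on $\sigma$ if
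$$|\beta|+|\gamma|\le m-\bar\sigma\qquad\text{and}\qquad\operatorname{ord}A+|\beta|+|\gamma|\le2m-\bar\sigma .$$
The form $a(U,v)$ is a sum of admissible terms on the patches. On any other face we have $|\beta|\le r$, so Lemma 2.3 replaces $P$ by $P_\sigma$ and preserves admissibility. Integration by parts on $\sigma$ then removes $\gamma$. It creates only admissible terms on faces of the next lower dimension. We proceed in order of decreasing dimension. ∎

The residuals are $R_{P,0}(U)=f_P-L_{P,0}U$ on the patches and $R_{\sigma,\beta}(U)=-L_{\sigma,\beta}U$ on the other faces. We define the error indicators by
$$\eta_{\mathcal T}(K,U)^2=\sum_{\sigma,\beta}h_K^{2(m-|\beta|)-\bar\sigma}\,\|R_{\sigma,\beta}(U)\|^2_{L^2(K\cap\sigma)} .$$
The sum runs over the faces $\sigma\not\subset\Gamma$ that meet $K$ and whose reference patch contains $K$. On a vertex, the norm is the absolute value. Indicators of sets of elements are summed in squares, and $\eta_{\mathcal T}=\eta_{\mathcal T}(\mathcal T,U_{\mathcal T})$.

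**Algorithm 2 (adaptive method).** Fix $\theta\in(0,1)$. For $i=0,1,\dots$:

1. Compute $U_{\mathcal T_i}$ and its error indicators.
2. Mark a smallest set $\mathcal M_i$ with $\eta_{\mathcal T_i}(\mathcal M_i,U_{\mathcal T_i})^2\ge\theta\,\eta_{\mathcal T_i}^2$.
3. Obtain $\mathcal T_{i+1}$ by a refinement step.

**Theorem 5.8 (optimal convergence).** *Let Assumptions 2.1 and 3.2 hold. There is $\theta_*>0$ such that, for $\theta<\theta_*$ and every $s>0$,*
$$\sup_i\,(\#\mathcal T_i-\#\mathcal T_0+1)^s\,\eta_{\mathcal T_i}\lesssim\sup_{N\ge0}\,(N+1)^s\min_{\#\mathcal T-\#\mathcal T_0\le N}\eta_{\mathcal T},\tag{5.3}$$
*where the minimum is taken over graded meshes. Moreover, $\|u-U_{\mathcal T_i}\|_{H^m}\lesssim\eta_{\mathcal T_i}$. If $u$ has at most point singularities, then*
$$\|u-U_{\mathcal T_i}\|_{H^m(\Omega)}\lesssim(\#\mathcal T_i)^{-s_*}.$$

*Proof.* We use [21, Theorem 4.1] in the following form. Consider a symmetric coercive problem with nested spaces. Suppose that refinement satisfies Theorem 5.1 and the overlay bound, and that a step splits each refined element into a fixed number of at least two children. Then (5.3) holds for small $\theta$, provided that the following estimates hold for all refinements $\mathcal T'$ of $\mathcal T$ and all $U\in V_{\mathcal T}$, $U'\in V_{\mathcal T'}$.

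- **(E1)** $|\eta_{\mathcal T'}(\mathcal S,U')-\eta_{\mathcal T}(\mathcal S,U)|\lesssim\|U'-U\|_{H^m}$ for all $\mathcal S\subset\mathcal T\cap\mathcal T'$.
- **(E2)** $\eta_{\mathcal T'}(\mathcal T'\setminus\mathcal T,U')^2\le\frac34\eta_{\mathcal T}(\mathcal T\setminus\mathcal T',U)^2+C\|U'-U\|_{H^m}^2$.
- **(E3)** $\|U_{\mathcal T'}-U_{\mathcal T}\|_{H^m}\lesssim\eta_{\mathcal T}(\mathcal S,U_{\mathcal T})$ for some $\mathcal S\supset\mathcal T\setminus\mathcal T'$ with $\#\mathcal S\lesssim\#(\mathcal T\setminus\mathcal T')$.
- **(E4)** $\|u-U_{\mathcal T}\|_{H^m}\lesssim\eta_{\mathcal T}$.

The quasi-orthogonality required in [21] follows from the Pythagoras identity and (E4).

*Proof of (E1) and (E2).* Discrete functions are patchwise $C^k$ with $k\ge2m$, so Lemma 5.7 applies to them. Let $W$ be a discrete function and $K$ an element of its mesh. By inverse estimates and Proposition 4.3, a derivative of $W$ of order $j$, taken from any adjacent patch, has norm
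$$\lesssim h_K^{-\bar\sigma/2-\max(j-m,0)}\|W\|_{H^m(\omega_K)}\quad\text{in }L^2(K\cap\sigma).$$
For $j\le2m-\bar\sigma-|\beta|$, we have $m-|\beta|-\bar\sigma-\max(j-m,0)\ge0$. Hence
$$h_K^{m-|\beta|-\bar\sigma/2}\|L_{\sigma,\beta}W\|_{L^2(K\cap\sigma)}\lesssim\|W\|_{H^m(\omega_K)} .\tag{5.4}$$
With $W=U'-U$, this gives (E1). Every exponent $2(m-|\beta|)-\bar\sigma$ is at least $1$. So for fixed $U$, subdivision at least halves the squared indicators. Together with (5.4) and Young's inequality, this gives (E2).

*Proof of (E3) and (E4).* Let $v\in H$ and $w=v-\Pi_{\mathcal T}v$. The functions $J_{\sigma,\beta}w$ with $|\beta|\le m-\bar\sigma$ vanish for $\sigma\subset\Gamma$. Galerkin orthogonality and Lemma 5.7 give
$$a(u-U_{\mathcal T},v)=\sum_{\sigma\not\subset\Gamma}\sum_\beta\int_\sigma R_{\sigma,\beta}(U_{\mathcal T})\,J_{\sigma,\beta}w .$$
By the scaled trace inequality and Theorem 5.2(c),
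$$\|J_{\sigma,\beta}w\|_{L^2(K\cap\sigma)}\lesssim h_K^{m-|\beta|-\bar\sigma/2}\|v\|_{H^m(\omega_K)} .$$
The choice $v=u-U_{\mathcal T}$ yields (E4).

For $v=U_{\mathcal T'}-U_{\mathcal T}$, the left-hand side equals $a(v,v)$. Let $\mathcal S$ be the set of elements $K$ for which $\omega_K$ contains an element of $\mathcal T\setminus\mathcal T'$. By Theorem 5.2(a), $w$ vanishes on all other elements. By Proposition 4.3, $\#\mathcal S\lesssim\#(\mathcal T\setminus\mathcal T')$. This proves (E3), and hence (5.3).

*The explicit rate.* Let $u$ have at most point singularities. We first show that $R_{\sigma,\beta}(u)=0$ on $\sigma\setminus Z$ for all $\sigma\not\subset\Gamma$, arguing in order of decreasing dimension. Near a relative interior point of $\sigma$ outside $Z$, test the equation with $(\phi(y)z^\beta)\circ\chi_\sigma$, cut off in $z$, where $\phi$ is smooth with small support. In Lemma 5.7, only faces that contain $\sigma$ contribute, and the residuals on the larger ones already vanish. Thus $\int_\sigma R_{\sigma,\beta}(u)\phi=0$.

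Let $\mathcal T$ be the mesh for the tolerance $\varepsilon$ in the proof of Theorem 5.6(a), and let $W=\Pi_{\mathcal T}u$. We bound its indicators in two cases.

- If $\delta_K>\Lambda h_K$ for a sufficiently large $\Lambda$, then $R_{\sigma,\beta}(W)=L_{\sigma,\beta}(u-W)$ on $K\cap\sigma$. Theorem 5.2(b), applied on $K$ and on the elements that meet it, gives $\eta_{\mathcal T}(K,W)\lesssim\varepsilon$.
- If $\delta_K\le\Lambda h_K$, then (5.4) and Theorem 5.2(c) give $\eta_{\mathcal T}(K,W)\lesssim h_K^m\|f\|_{L^2}+h_K^\lambda\lesssim\operatorname{err}(K)\le\varepsilon$.

By (E1) and Céa's lemma,
$$\eta_{\mathcal T}\lesssim\eta_{\mathcal T}(\mathcal T,W)+\|u-W\|_{H^m}\lesssim(\#\mathcal T)^{1/2}\varepsilon .$$
Since $\#\mathcal T\lesssim\varepsilon^{-\nu_*}$, the right-hand side of (5.3) is finite for $s=s_*$. Together with (E4), this completes the proof. ∎

## 6 Conclusions & Outlook

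Exact smoothness of any order, nestedness, local refinement with linear complexity and optimal convergence rates can all be achieved together on arbitrary conforming NURBS geometries. The loss of order caused by the smoothness constraints is confined to the interfaces and is bounded independently of the degree. For large degrees, local refinement removes it, and the adaptive method does so without being told where the loss occurs.

Several questions remain. Example 5.3 shows that the degree has to depend on the geometry, but our value of $c$ is far from optimized. Our bases are not nonnegative, and $V_{\mathcal T}$ need not contain the constants or the coordinate functions. A variant with a partition of unity would be useful in computations. For $d\ge3$, the condition at boundary edges in Definition 5.4 should be removable for suitable boundaries, and edge singularities call for anisotropic refinement. The direction indices of [7] seem a natural tool for the latter.

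## References

1. T. W. Sederberg, J. Zheng, A. Bakenov, A. Nasri. T-splines and T-NURCCs. *ACM Trans. Graph.* 22 (2003).
2. R. Kraft. Adaptive and linearly independent multilevel B-splines. In *Surface Fitting and Multiresolution Methods*, Vanderbilt University Press, 1997.
3. C. Giannelli, B. Jüttler, H. Speleers. THB-splines: the truncated basis for hierarchical splines. *Comput. Aided Geom. Design* 29 (2012).
4. P. Morgenstern, D. Peterseim. Analysis-suitable adaptive T-mesh refinement with linear complexity. *Comput. Aided Geom. Design* 34 (2015).
5. A. Buffa, C. Giannelli, P. Morgenstern, D. Peterseim. Complexity of hierarchical refinement for a class of admissible mesh configurations. *Comput. Aided Geom. Design* 47 (2016).
6. A. Buffa, G. Gantner, C. Giannelli, D. Praetorius, R. Vázquez. Mathematical foundations of adaptive isogeometric analysis. *Arch. Comput. Methods Eng.* 29 (2022).
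7. R. Maier, P. Morgenstern, T. Takacs. Adaptive refinement for unstructured T-splines with linear complexity. arXiv:2109.00448.
8. D. Toshniwal, H. Speleers, T. J. R. Hughes. Smooth cubic spline spaces on unstructured quadrilateral meshes with particular emphasis on extraordinary points. *Comput. Methods Appl. Mech. Engrg.* 327 (2017).
9. B. Mourrain, R. Vidunas, N. Villamizar. Geometrically continuous splines for surfaces of arbitrary topology. arXiv:1509.03274.
10. A. Mantzaflaris, B. Mourrain, N. Villamizar, B. Yuan. An algebraic framework for geometrically continuous splines. arXiv:2305.09096.
11. A. Collin, G. Sangalli, T. Takacs. Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces. *Comput. Aided Geom. Design* 47 (2016).
12. M. Kapl, G. Sangalli, T. Takacs. An isogeometric $C^1$ subspace on unstructured multi-patch planar domains. *Comput. Aided Geom. Design* 69 (2019).
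13. C. Bracco, C. Giannelli, M. Kapl, R. Vázquez. Adaptive isogeometric methods with $C^1$ (truncated) hierarchical splines on planar multi-patch domains. arXiv:2204.10000.
14. F. Hasanova, S. Takacs, T. Takacs. Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations. arXiv:2605.13270.
15. M. Kapl, V. Vitrih. $C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes. arXiv:2101.00404.
16. C. L. Chan, C. Anitescu, T. Rabczuk. Strong multipatch $C^1$-coupling for isogeometric analysis on 2D and 3D domains. *Comput. Methods Appl. Mech. Engrg.* 357 (2019).
17. J. Hu, T. Lin, Q. Wu. A construction of $C^r$ conforming finite element spaces in any dimension. arXiv:2103.14924.
18. H. Speleers, C. Manni. Effortless quasi-interpolation in hierarchical spaces. *Numer. Math.* 132 (2016).
19. P. Binev, W. Dahmen, R. DeVore. Adaptive finite element methods with convergence rates. *Numer. Math.* 97 (2004).
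20. P. Binev, W. Dahmen, R. DeVore, P. Petrushev. Approximation classes for adaptive methods. *Serdica Math. J.* 28 (2002).
21. C. Carstensen, M. Feischl, M. Page, D. Praetorius. Axioms of adaptivity. *Comput. Math. Appl.* 67 (2014).
22. L. L. Schumaker. *Spline Functions: Basic Theory*, 3rd ed. Cambridge University Press, 2007.
23. H. Triebel. *Theory of Function Spaces III*. Birkhäuser, 2006.
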